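\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\def\om{\omega}
\def\ka{\kappa}
\def\sq{\subseteq}
\def\res{{\upharpoonright}}
\def\bb{{\mathfrak b}}
\def\pp{{\mathfrak p}}
\def\cont{{\mathfrak c}}
\def\uu{{\mathcal U}}
\def\ww{{\mathcal W}}
\def\dd{{\mathcal D}}
\def\ff{{\mathcal F}}
\def\covn{{\rm cov}({\mathcal N})}
\def\covm{{\rm cov}({\mathcal M})}
\def\miss{{\rm miss}}
\def\bv#1{[\![#1]\!]}
\def\proof{\par\noindent Proof\par\noindent}
\def\qed{\par\noindent QED\par\bigskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\begin{document}

\begin{center}
{\large The Borel conjectures above $\om_1$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
Abstract
\end{center}

\begin{quote}
For every regular uncountable $\ka$ it is consistent that the
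$\gamma$-sets, the strong measure zero sets and the strongly meager sets
are all exactly the sets of reals of size less than $\ka$. In particular,
every strong measure zero set can be a $\gamma$-set although the Borel
conjecture fails. This answers a question of Calder\'on. In the same
models all strong $\gamma$-sets are countable. The forcing is ccc, and
the case $\ka=\om_1$ is a short proof that the Borel conjecture is
consistent with its dual.
\end{quote}

A set $X\sq 2^\om$ has strong measure zero iff for each $f\in\om^\om$
there are $s_k\in 2^{f(k)}$ such that every point of $X$ extends
infinitely many $s_k$. It is strongly meager iff $X+Z\neq 2^\om$ for
every null set $Z$. The Borel conjecture and its dual say that sets of
these two kinds are countable. Their consistency is due to Laver
\cite{laver} and Carlson \cite{carlson} respectively. Goldstern, Kellner,
Shelah and Wohofsky \cite{gksw} obtained both in one model, and Goto
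\cite{goto} has recently found another such model.

A set $X$ is a $\gamma$-set iff every family of open sets, such that each
finite subset of $X$ lies in some member, contains a sequence
$(U_n:n<\om)$ with each point of $X$ in all but finitely many $U_n$.
Gerlits and Nagy \cite{gn} introduced these sets and proved that they
have the Rothberger property, and hence strong measure zero. The least
size of a set which is not a $\gamma$-set is $\pp$, and if $\pp=\cont$
there is a $\gamma$-set of size $\cont$ (Galvin and Miller \cite{gm}).

Miller \cite{miller} showed that the two ends of this hierarchy can be
far apart. In the Hechler model there are no uncountable $\gamma$-sets,
yet all sets of size $\om_1$ have strong measure zero. We consider the
opposite problem: can the hierarchy collapse for any reason other than
the Borel conjecture? Calder\'on \cite[Question 5.2]{calderon} asked
whether the Borel conjecture already follows if every strong measure zero
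set has a weaker, relative form of the $\gamma$-property.

Corazza \cite{corazza} and Goldstern, Judah and Shelah \cite{gjs} found
models where the strong measure zero sets are the sets of size at most
$\om_1$. In Calder\'on's model these sets are also meager-additive.
Bartoszy\'nski and Shelah \cite{bs1} found models with no strongly meager
set of size $\cont$. In the first three models $\cont=\om_2$, which
forces $\pp=\om_1$, so they contain strong measure zero sets which are
not $\gamma$-sets. To avoid this we need $\cont\geq\om_3$, which rules
out the usual countable support iterations. Finite support iterations
are no help either, because of the Cohen reals they add.

\begin{theorem}\label{main}
Suppose $\ka=\ka^{<\ka}$ is uncountable. There is a ccc extension in
which $\pp=\covn=\ka$, $\bb=\cont=\ka^+$, and the following are
equivalent for every $X\sq 2^\om$:
\begin{enumerate}
\item $|X|<\ka$,
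\item $X$ is a $\gamma$-set,
\item $X$ has strong measure zero,
\item $X$ is strongly meager.
\end{enumerate}
\end{theorem}

We iterate Boolean algebras carrying finitely additive measures. Such
iterations were studied by Kamburelis \cite{kam}, and the estimate
(\ref{wide}) below is a form of his argument. Brendle \cite{brendle} used
coherent systems of these measures to get
$\om_1<\covm<{\rm non}({\mathcal M})$. See Shelah \cite{shelah} for
another kind of ccc iteration with $\covm=\ka$ and $\cont=\ka^+$. We take
Laver forcing with ultrafilters, and its effect on strong measure zero,
from \cite{gksw}. Random clopen sets were used against strongly meager
sets by Bartoszy\'nski and Shelah \cite{bs2}, following Carlson. Building
a ccc forcing in steps while keeping earlier sets predense is an idea of
Jensen; compare Veli\v{c}kovi\'c \cite{vel}. The main new tool is
Lemma~\ref{ext}, which provides both the limit stages of the iteration
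and the required instances of Martin's Axiom.

\bigskip
\proof
The lemmas assume only that $\ka$ is regular and $\ka^\om=\ka$, so they
can be applied in intermediate models. Small means of size less than
$\ka$, and almost all means all but a small set. A small model is a
small $M\prec H(\theta)$, for large $\theta$, with $M\cap\ka\in\ka$. A
small set which belongs to such an $M$ is a subset of $M$. All our
algebras are ccc, so a small subset of $\ka$ in an extension is covered
by one in the ground model.

For $f\in\om^\om$, an $f$-slalom of degree $d$ is a sequence $S$ with
$S(k)\sq 2^{f(k)}$ and $|S(k)|\leq (k+2)^d$. For $x\in 2^\om$, $j<\om$
and $q\leq\om$ write
$$\miss(x,S,j,q)\quad\mbox{iff}\quad x\res f(k)\notin S(k)
\mbox{ whenever } j\leq k<q.$$
Say that $x$ evades $S$ iff $\miss(x,S,j,\om)$ for some $j$. A name for
a slalom is always taken to have a fixed degree.

Define a witness to be a triple $w=((x_i:i<\ka),f,(C_k:k<\om))$, where
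$x_i\in 2^\om$, $f\in\om^\om$, and $C_k\sq 2^\om$ is clopen of Lebesgue
measure at most $2^{-k}$, such that
\begin{enumerate}
\item[(W1)] each $f$-slalom is evaded by $x_i$ for almost all $i$,
\item[(W2)] for each $t\in 2^\om$, for almost all $i$, there are
infinitely many $k$ with $x_i+t\in C_k$.
\end{enumerate}
The letters $x_i,f,C_k$ will refer to the witness under discussion.
Suppose $X\sq\{x_i:i<\ka\}$ has size $\ka$. By (W1) it does not have
strong measure zero. By (W2) its sum with the null set $\limsup_k C_k$ is
$2^\om$, so it is not strongly meager. Our plan is to turn the reals of
cofinally many intermediate models into witnesses and to preserve all of
them.

\bigskip
From now on a measure is a finitely additive probability measure on a
Boolean algebra. For a complete algebra $B$, let $L(B)$ be the space of
bounded $B$-names for real numbers, modulo forced equality. This is the
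Dedekind complete vector lattice of continuous functions on the Stone
space of $B$. We identify each $b\in B$ with its indicator function.

Suppose $B$ is a subalgebra of $A$. A conditional measure from $A$ to $B$
is a finitely additive $m:A\to L(B)$ such that $m(b)=b$ for $b\in B$, and
$m(a)\geq 0$ and $m(a)\neq 0$ for nonzero $a\in A$. It follows that
$m(a\wedge b)=b\cdot m(a)$ for $b\in B$, so maximal antichains of $B$
remain maximal in $A$. If $G$ is $B$-generic, then $a\mapsto m(a)^G$ is a
measure on $A$. If $A$ is complete, then $m$ extends uniquely to a
positive linear map $L(A)\to L(B)$, and in this way conditional measures
can be composed. A conditional measure to $\{0,1\}$ is just a strictly
positive measure.

Let $m$ be a conditional measure from a complete algebra $A$ to $B$. Let
$f$ and $x$ be $B$-names and $S$ an $A$-name for an $f$-slalom of degree
$d$. Define the $B$-name $S^m$ by
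$$S^m(k)=\{s\in 2^{f(k)}: m(\bv{s\in S(k)})>(k+2)^{-2}\}.$$
It is forced to be an $f$-slalom of degree $d+2$. Summing $(k+2)^{-2}$
over $k\geq j$, we get for every finite $q$
\begin{equation}\label{wide}
m(\bv{\miss(x,S,j,q)})\geq \bv{\miss(x,S^m,j,\om)}-\frac1{j+1}.
\end{equation}
Since $m$ is only finitely additive, this may fail for $q=\om$.

Given a $B$-name $w$ for a witness, define $(A,m)$ to be good for $w$ iff
\begin{enumerate}
\item[(G1)] for each $A$-name $S$ for an $f$-slalom, for almost all $i$,
$B$ forces that $\lim_j m(\bv{\miss(x_i,S,j,\om)})=1$,
\item[(G2)] $A$ forces that $w$ satisfies (W2).
\end{enumerate}

\begin{lemma}\label{trans}
If $(A,m)$ is good for $w$, then $A$ forces that $w$ is a witness. If in
addition $m'$ is a conditional measure from $A'$ to $A$ and $(A',m')$ is
good for $w$, then $(A',m\circ m')$ is good for $w$.
\end{lemma}
\proof
For $i$ as in (G1), the Boolean value that $x_i$ fails to evade $S$ is
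sent to $0$ by $m$, so it is $0$. This gives (W1).

Now let $S$ be an $A'$-name. For almost all $i$, (G1) holds both for
$S,m'$ and for $S^{m'},m$. Use (\ref{wide}) on the interval $[j,q)$ and
(G1) on $[q,\om)$, and let $q\to\infty$. We get
$$m'(\bv{\miss(x_i,S,j,\om)})\geq\bv{\miss(x_i,S^{m'},j,\om)}
-\frac1{j+1}.$$
Apply $m$ and let $j\to\infty$.
\qed

The next lemma will let us promise that finitely many reals miss
finitely many slaloms while still meeting dense sets. A random
$f$-slalom on a Boolean algebra $A$ is an array of elements
$\bv{s\in S(k)}\in A$, for $k<\om$ and $s\in 2^{f(k)}$, such that for
some $d$ any $(k+2)^d+1$ entries with the same $k$ have meet $0$.

\begin{lemma}\label{key}
Suppose $M\prec H(\theta)$ contains a strictly positive measure $\mu$ on
$A$ and random $f_l$-slaloms $S_l$ on $A$, for $l<r$. Suppose
$y_l\in 2^\om$ evades every $f_l$-slalom in $M$, and $j_l<\om$. Put
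$$e_q=\bigwedge_{l<r}\ \bigwedge_{j_l\leq k<q}
\neg\bv{y_l\res f_l(k)\in S_l(k)},\qquad
\nu(c)=\lim_q\mu(c\wedge e_q).$$
Call an ultrafilter safe iff it contains every $e_q$. Let $c\in A\cap M$.
\begin{enumerate}
\item[(a)] If $\nu(c)>0$, then $c$ belongs to a safe ultrafilter
$u\in M$.
\item[(b)] If $c$ belongs to a safe ultrafilter $u\in M$ and $D\in M$ is
predense in $A$, then $\nu(c\wedge d)>0$ for some $d\in D$. In particular
$\nu(c)>0$.
\end{enumerate}
\end{lemma}
\proof
First let $(\lambda_q:q<\om)\in M$ be any sequence of measures on $A$.
Then
$$T_l(k)=\{s:\lambda_q(\bv{s\in S_l(k)})>(k+2)^{-2}
\mbox{ for some }q\leq k\}$$
defines an $f_l$-slalom in $M$, and $y_l$ evades it. Therefore
\begin{equation}\label{diag}
\inf_{q'}\lambda_q(e_{q'})\geq\lambda_q(e_q)-\frac r{q+1}
\quad\mbox{for all large }q.
\end{equation}
Let $\Pi_q$ be the finite partition of unity generated by the elements
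$\bv{s\in S_l(k)}$ with $l<r$ and $k<q$. The sequence of these partitions
is in $M$, and $e_q$ is a join of members of $\Pi_q$.

(a) In $M$ choose, for each $q$ and each $a\in\Pi_q$ which meets $c$, an
ultrafilter $u_{q,a}$ containing $a\wedge c$. Let $\lambda_q$ give weight
$\mu(a\wedge c)/\mu(c)$ to $u_{q,a}$. Then $\lambda_q(e_q)\geq\nu(c)$. By
(\ref{diag}), for large $q$ one of the finitely many $u_{q,a}$ is safe.

(b) Let $a_q$ be the member of $\Pi_q$ which is in $u$, so that
$a_q\leq e_q$. In $M$ choose $d_q\in D$ meeting $c\wedge a_q$, and let
$\lambda_q$ be $\mu$ conditioned on $c\wedge a_q\wedge d_q$. Then
$\lambda_q(e_q)=1$, and (\ref{diag}) gives $\nu(c\wedge d_q)>0$ for large
$q$.
\qed

Define a chain to be a sequence $B_0\sq B_1\sq\cdots$ of complete
algebras of size at most $\ka$, with conditional measures $m_n$ from
$B_{n+1}$ to $B_n$, such that $B_0$ carries a strictly positive measure.
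An algebra over the chain is a Boolean algebra $A\supseteq\bigcup_nB_n$
together with conditional measures $\mu_n$ from $A$ to $B_n$ satisfying
$\mu_n=m_n\circ\mu_{n+1}$. The union $\bigcup_nB_n$ is an example. Every
algebra over the chain carries a strictly positive measure, so it is ccc.
When we extend such an algebra we also extend the $\mu_n$.

\begin{lemma}\label{compl}
If $A$ is an algebra over a chain, then the $\mu_n$ can be extended so
that the completion of $A$ is an algebra over the chain.
\end{lemma}
\proof
Let $H_r$ be the set of sequences $(h_n:n<\om)$ with $h_n\in L(B_n)$,
$|h_n|\leq r$ and $h_n=m_n(h_{n+1})$, ordered coordinatewise. It is the
set of fixed points of the monotone map $(h_n)\mapsto(m_n(h_{n+1}))$ on a
complete lattice. By Tarski's theorem \cite{tarski} it is a complete
lattice. The supremum of a nonempty subset of $H_r$, computed in a larger
$H_{r'}$, lies between the constants $-r$ and $r$, so it does not depend
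on $r'$. Hence $H=\bigcup_rH_r$ is a Dedekind complete vector lattice.

Kantorovich's theorem \cite[Theorem 1.32]{ab} says that a positive linear
map from a majorizing subspace of a vector lattice into a Dedekind
complete vector lattice has a positive linear extension to the whole
lattice. The map $a\mapsto(\mu_n(a):n<\om)$ defines a positive linear map
from the simple functions over $A$ into $H$. Extend it to the simple
functions over the completion. No nonzero element of the completion is
sent to $0$ by any $\mu_n$, because $A$ is dense.
\qed

\begin{lemma}\label{ext}
Suppose we are given a chain and sets $\ww_0\sq\ww_1\sq\cdots$ of size at
most $\ka$, where $\ww_n$ consists of $B_n$-names for witnesses for which
$(B_{n+1},m_n)$ is good. Let $A$ be an algebra over the chain which is
generated by $\bigcup_nB_n$ and a small set. Let $\dd$ be a small family
of predense subsets of $A$. Then $A$ extends to a complete algebra $A^*$
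over the chain such that $|A^*|\leq\ka$, the members of $\dd$ are
predense in $A^*$, and $(A^*,\mu_n)$ is good for every $w\in\ww_n$.
\end{lemma}
\proof
We build an increasing continuous sequence $(A_\xi:\xi<\ka)$ of algebras
over the chain, each of size at most $\ka$, starting with $A_0=A$.

At stage $\xi$, apply Lemma~\ref{compl} to the completion $\bar A_\xi$ of
$A_\xi$. Pick a small model $N_\xi$ containing the data of the lemma,
$\xi$, the construction so far, and $\bar A_\xi$ with its measures. Thus
the $N_\xi$ increase. A promise at stage $\xi$ is a tuple $\pi=(w,S,i,j)$
where $w\in N_\xi\cap\bigcup_n\ww_n$, $S\in N_\xi$ is an
$\bar A_\xi$-name for an $f$-slalom, $i\in\ka\setminus N_\xi$, and
$j<\om$. For $q<\om$ put
$$e^\pi_q=\bv{\miss(x_i,S,j,q)}\in\bar A_\xi.$$
Let $A_\xi^+$ be the subalgebra of $\bar A_\xi$ generated by $A_\xi$,
$\bar A_\xi\cap N_\xi$ and all the $e^\pi_q$. We are going to adjoin a
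limit in measure of each sequence $(e^\pi_q:q<\om)$.

Let $\Sigma$ be the subalgebra of $(A_\xi^+)^\om$ generated by these
sequences and the constant ones. Suppose $a=(a_q:q<\om)\in\Sigma$ is
built from constants and $r$ promises, whose witnesses all lie in
$\ww_n$. For $q\leq q'$ we have
$$a_q\mathbin{\triangle}a_{q'}\leq
\bigvee_\pi(e^\pi_q\setminus e^\pi_{q'}),$$
where $\pi$ ranges over those promises. So $B_n$ forces that
$\mu_n(a_q)$ converges. Call the limit $h_n\in L(B_n)$.

We check that $h_n=m_n(h_{n+1})$. Let $z_q\in B_{n+1}$ be the meet of the
values $\bv{\miss(x_i,S^{\mu_{n+1}},q,\om)}$ over the same promises. By
(\ref{wide}),
$$|h_{n+1}-\mu_{n+1}(a_q)|\leq\frac r{q+1}+1-z_q,$$
and so
$$|m_n(h_{n+1})-\mu_n(a_q)|\leq\frac r{q+1}+1-m_n(z_q).$$
For each of the promises, the exceptional set in (G1) for
$S^{\mu_{n+1}}$ and $m_n$ is small and belongs to $N_\xi$. Hence it does
not contain $i$. So $B_n$ forces $m_n(z_q)\to 1$, as required.

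Put $\mu_n(a)=h_n$ for all $n$ as above, and use
$\mu_n=m_n\circ\mu_{n+1}$ to define it for smaller $n$. If $\mu_n(a)=0$
for one $n$, then this holds for all $n$. Let $A_{\xi+1}$ be $\Sigma$
modulo the ideal of such $a$. It is an algebra over the chain extending
$A_\xi^+$. Let $e^\pi$ be the class of $(e^\pi_q:q<\om)$. If the witness
of $\pi$ is in $\ww_n$, then
\begin{equation}\label{lim}
e^\pi\leq e^\pi_q\mbox{ for all }q,\quad\mbox{and }B_n\mbox{ forces }
\lim_q\mu_n(e^\pi_q\setminus e^\pi)=0.
\end{equation}
By strict positivity, (\ref{lim}) determines $e^\pi$ in every larger
algebra over the chain. This completes the construction.

A name $S$ from a promise at stage $\zeta$ is given by the array of
values $\bv{s\in S(k)}$, and these lie in $A_{\zeta+1}$. The same array
is therefore a name for an $f$-slalom at every later stage. This also
applies to names in $N_\zeta$ for reals. The value $e^\pi_q$ does not
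depend on the stage at which it is computed. Indeed, take a maximal
antichain of some $B_n$ deciding $x_i\res f(k)$ for $k<q$. Below each of
its members, $e^\pi_q$ is a fixed finite Boolean combination of entries
of the array.

\bigskip\noindent
{\bf Claim 1.} The nonzero elements of the form
$b\wedge c\wedge\bigwedge_{l<r}e^{\pi_l}$, where $b\in\bigcup_nB_n$,
$c\in\bar A_\xi\cap N_\xi$ and the $\pi_l$ are promises at stage $\xi$,
are dense in $A_{\xi+1}$.

\proof
Let $\pi=(w,S,i,j)$ be a promise from an earlier stage. If $i\in N_\xi$,
then $e^\pi$ and all $e^\pi_q$ are in $N_\xi$. Otherwise $\pi$ is also a
promise at stage $\xi$, and it gives the same elements by the preceding
remarks. So $A_{\xi+1}$ is generated by $\bigcup_nB_n$,
$\bar A_\xi\cap N_\xi$, and the elements $e^\pi_q,e^\pi$ for promises at
stage $\xi$.

Consider a nonzero meet of finitely many generators and complements of
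generators. By (\ref{lim}), a factor $\neg e^\pi$ can be strengthened to
some $\neg e^\pi_q$ while keeping the meet nonzero. After that, meet with
a suitable element of some $B_n$, below which each factor $e^\pi_q$ or
$\neg e^\pi_q$ agrees with an element of $N_\xi$.
\qed

For $w\in N_\xi\cap\bigcup_n\ww_n$ and an $\bar A_\xi$-name $t\in N_\xi$
for a real, let
$$E(w,t,i,j)=\{\bv{s\sq t}\wedge\bv{x_i+[s]\sq C_k}:
s\in 2^{<\om},\ k\geq j\}.$$
This is a subset of $A_\xi^+$.

\bigskip\noindent
{\bf Claim 2.} Every predense subset $D$ of $A_\xi$ with $D\in N_\xi$ is
predense in $A_{\xi+1}$. So is $E(w,t,i,j)$, whenever $w,t\in N_\xi$ and
$i\in\ka\setminus N_\xi$.

\proof
Let $p=b\wedge c\wedge\bigwedge_{l<r}e^{\pi_l}\neq 0$ be as in Claim 1.
Take $n$ so large that $b\in B_n$ and all the witnesses involved are in
$\ww_n$. Take a $B_n$-generic $G$ with $\mu(p)>0$, where $\mu=\mu_n^G$,
and work in $V[G]$.

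By the ccc, $M=N_\xi[G]$ is a small model with $M\cap\ka=N_\xi\cap\ka$.
By (W1), the real named in each $\pi_l$ evades all slaloms in $M$ for the
corresponding $f$. So Lemma~\ref{key} applies to $\bar A_\xi$ modulo the
$\mu$-null ideal. In its notation
$$\mu(p\wedge d)=\nu(c\wedge d)\quad\mbox{for all }d\in A^+_\xi.$$
In particular $\nu(c)>0$, so $c$ lies in a safe ultrafilter $u\in M$.

The set $D$ is predense in this quotient. For if $b'\in B_n$ is nonzero
and forces $\mu_n(a)>0$, then $b'\wedge a$ meets some $d\in D$, and so
some extension of $b'$ forces $\mu_n(a\wedge d)>0$. By
Lemma~\ref{key}(b), $p$ meets a member of $D$.

Next let $t^u=\bigcup\{s:\bv{s\sq t}\in u\}$, which is a real in $M$.
Since $i\notin M$, (W2) gives $k\geq j$ with $x_i+t^u\in C_k$. Choose
$s\sq t^u$ with $x_i+[s]\sq C_k$. Then $\bv{x_i+[s]\sq C_k}\in G$, so it
has measure $1$. Also $\nu(c\wedge\bv{s\sq t})>0$ by Lemma~\ref{key}(b).
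Thus $p$ meets a member of $E(w,t,i,j)$.
\qed

Let $A^*=\bigcup_{\xi<\ka}A_\xi$. By Claim 2 and induction, the members
of $\dd$ are predense in $A^*$. So is each set $E(w,t,i,j)$ from Claim 2.
At a later stage $\zeta$, use the first part of the claim if
$i\in N_\zeta$ and the second part if not.

Every set of size at most $\ka$ which belongs to some $N_\xi$ is
contained in $\bigcup_\zeta N_\zeta$. Since $\ka^\om=\ka$, each countable
sequence from $A^*$ belongs to $A_\xi^\om\cap N_\xi$ for all large $\xi$.

It follows that $A^*$ is complete. Suppose a maximal antichain, which
must be countable, is split into parts $Z$ and $Z'$. For large $\xi$ the
supremum of $Z$ in $\bar A_\xi$ lies in $N_\xi$, hence in $A_{\xi+1}$. It
is above $Z$ and disjoint from $Z'$, so it is the supremum of $Z$ in
$A^*$.

It also follows that every $A^*$-name for a real or a slalom is
represented in $N_\xi$ for large $\xi$. Hence the predensity of the sets
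$E(w,t,i,j)$ gives (G2). For (G1), let $w\in\ww_n$ and $S$ be in $N_\xi$,
let $i\notin N_\xi$, and put $\pi=(w,S,i,j)$. By (\ref{lim}) and
(\ref{wide}), in $A^*$ we have
$$\mu_n(\bv{\miss(x_i,S,j,\om)})\geq\mu_n(e^\pi)\geq
\bv{\miss(x_i,S^{\mu_n},j,\om)}-\frac1{j+1}.$$
By (W1), $B_n$ forces that $x_i$ evades $S^{\mu_n}$. So the right side
is forced to tend to $1$ as $j\to\infty$. This proves Lemma~\ref{ext}.
\qed

We will also use the lemma for the trivial chain, in which every $B_n$ is
$\{0,1\}$. Then $A$ is any small algebra with a strictly positive
measure, and we may take each $\ww_n$ to be a given set of at most $\ka$
witnesses.

It remains to create witnesses. This starts with a finite probabilistic
construction.

\begin{lemma}\label{clopen}
For $0<\delta\leq 1$ there are finitely supported probability
distributions $P_q$, $q<\om$, on the clopen sets of Lebesgue measure at
most $\delta$, with the following property. For all $r\geq1$ and
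$\epsilon>0$ there is $N<\om$ such that, whenever the reals $y^p_l$
($p<N$, $l<r$) satisfy $y^p_l\neq y^{p'}_l$ for $p\neq p'$, we have for
all large $q$
$$P_q\{C:\forall t_0,\dots,t_{r-1}\ \exists p<N\ \forall l<r\ \
y^p_l+t_l\in C\}>1-\epsilon.$$
\end{lemma}
\proof
Put $\delta_d=\delta/4d^2$. For $1\leq d\leq q$ choose independently a
uniformly random linear map $\varphi_d:2^q\to 2^{3d}$ over the two
element field, and a random set $R_d\sq 2^{3d}$ which contains each point
independently with probability $\delta_d$. Let
$$C=\{x:\varphi_d(x\res q)\in R_d\mbox{ for some }d\}.$$
Its expected measure is at most $\delta/2$, so with probability at least
$1/2$ its measure is at most $\delta$. Let $P_q$ be the distribution of
$C$ conditioned on this event.

Let $N=2^d$. Take $q\geq d$ so large that, for each $l$, the sequences
$y^p_l\res q$ are distinct. Except with probability
$rN^22^{-3d}=r2^{-d}$, the map $\varphi_d$ is one-to-one on each of these
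$r$ sets. Fix such a $\varphi_d$ and fix
$\tau_0,\dots,\tau_{r-1}\in 2^{3d}$. Each of the $N$ sets
$$F_p=\{\varphi_d(y^p_l\res q)+\tau_l:l<r\}$$
meets at most $r^2$ of them, so at least $N/r^2$ of them are pairwise
disjoint. The probability that no $F_p$ is contained in $R_d$ is thus at
most $\exp(-\delta_d^{\,r}N/r^2)$. Summing over all choices of the
$\tau_l$, we see that the $P_q$-probability of failure is at most
$$2\left(r2^{-d}+2^{3dr}\exp(-\delta_d^{\,r}2^d/r^2)\right).$$
This is less than $\epsilon$ for large $d$.
\qed

Suppose $(S_a:a<\om)$ is a sequence of $f$-slaloms of a common degree and
$U$ is an ultrafilter on $\om$. Its $U$-limit is the $f$-slalom
$$S_U(k)=\{s:\{a:s\in S_a(k)\}\in U\}.$$
All sequences of slaloms below have a common degree.

\begin{lemma}\label{ultra}
Assume $\cont=\ka$. Let $\ww$ be a set of at most $\ka$ witnesses, and
let $0<\delta\leq1$. There are clopen sets $C^a$, $a<\om$, of Lebesgue
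measure at most $\delta$ and a nonprincipal ultrafilter $U$ on $\om$ such
that:
\begin{enumerate}
\item[(a)] For each $w\in\ww$ and each sequence $(S_a)$ of $f$-slaloms,
for almost all $i$ and all $j$, if $\miss(x_i,S_U,j,\om)$ then
$\{a:\miss(x_i,S_a,j,\om)\}\in U$.
\item[(b)] For each sequence $(t_a)$ of reals, for almost all
$y\in 2^\om$, we have $\{a:y+t_a\in C^a\}\in U$.
\end{enumerate}
\end{lemma}
\proof
Call a measure $\mu$ on ${\mathcal P}(\om)$ suitable iff it vanishes on
finite sets and, for all $w$ and $(S_a)$ as in (a), for almost all $i$,
$$\lim_j\mu\{a:\miss(x_i,S_a,j,\om)\}=1.$$

To get such a measure, apply Lemma~\ref{ext} for the trivial chain to the
algebra of finite and cofinite subsets of $\om$. Give $\{a\}$ measure
$2^{-a-2}$, and keep the set of singletons predense. Taking joins of
singletons embeds ${\mathcal P}(\om)$ completely in $A^*$, which yields a
measure $\lambda$ on ${\mathcal P}(\om)$ satisfying (G1). Then
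$$\lambda_0(Z)=2\Big(\lambda(Z)-\sum_{a\in Z}2^{-a-2}\Big)$$
is a measure which vanishes on finite sets. It is suitable because
$\lambda_0\leq2\lambda$.

Split $\om$ into finite sets $I_q$ and let $(C^a:a\in I_q)$ list the
support of the distribution $P_q$ from Lemma~\ref{clopen}. Regard $P_q$
as a distribution on $I_q$ and put
$$\mu(Z)=\int P_q(Z\cap I_q)\,d\lambda_0(q).$$
This measure is also suitable. Indeed, given $(S_a)$, let $T_q(k)$ be the
set of $s$ with $P_q\{a:s\in S_a(k)\}>(k+2)^{-2}$. If
$\miss(x,T_q,j,\om)$, then
$P_q\{a:\miss(x,S_a,j,\om)\}\geq1-1/(j+1)$. Now apply the suitability of
$\lambda_0$ to the sequence $(T_q)$.

We construct an increasing sequence $(\ff_\xi:\xi<\ka)$ of families whose
finite intersections have positive $\mu$-measure. At stage $\xi$ extend
$\bigcup_{\zeta<\xi}\ff_\zeta$ to an ultrafilter $u$ consisting of sets of
positive measure. Take a small model $M=M_\xi$ containing $u$, $\xi$, the
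objects above and the construction so far. Let $\ff_\xi$ consist of
\begin{enumerate}
\item[(i)] the members of $u\cap M$,
\item[(ii)] the sets $\{a:\miss(x_i,S_a,j,\om)\}$, where $w$ and $(S_a)$
are in $M$, $i\notin M$, and $\miss(x_i,S_u,j,\om)$,
\item[(iii)] the sets $\{a:y+t_a\in C^a\}$, where $(t_a)\in M$ and
$y\notin M$.
\end{enumerate}
This family includes each earlier $\ff_\zeta$. For $u$ agrees on
$M_\zeta$ with the ultrafilter chosen at stage $\zeta$, so the limits in
(ii) have not changed. An earlier set of type (ii) or (iii) therefore
keeps its type, unless its parameter $i$ or $y$ is in $M$, in which case
it now has type (i).

\bigskip\noindent
{\bf Claim.} Finite intersections from $\ff_\xi$ have positive measure.

\proof
Let $c\in u\cap M$ and let $K$ be a finite intersection of sets of type
(ii). Fix sequences $(t^l_a:a<\om)\in M$ for $l<r$, where we may assume
$r\geq1$. For $\bar y\in(2^\om)^r$ put
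$$Y(\bar y)=\{a:\forall l<r\ \ y_l+t^l_a\in C^a\}.$$
Suppose that $\mu(c\cap K\cap Y(\bar y))=0$ and no $y_l$ is in $M$.

Define $e_q$ in the same way as $K$, with $q$ in place of $\om$. Each
$e_q$ is in $M$, since it involves only finite initial segments of the
reals $x_i$. By (W1) and Lemma~\ref{key}(b), applied to
${\mathcal P}(\om)$ modulo null sets, the number
$2\epsilon=\lim_q\mu(c\cap e_q)$ is positive. Take $N$ from
Lemma~\ref{clopen} for $r$ and $\epsilon$. By suitability there is $q$
with $\mu(e_q\setminus K)<\epsilon/N$. Then
$$Z=\{\bar z\in(2^\om)^r:\mu(c\cap e_q\cap Y(\bar z))<\epsilon/N\}$$
is in $M$ and contains $\bar y$. Since no $y_l$ is in $M$, elementarity
lets us choose $\bar y^0,\dots,\bar y^{N-1}\in Z\cap M$ one after another,
each avoiding all coordinates of the earlier ones. By Lemma~\ref{clopen}
and the definition of $\mu$, the set $\bigcup_{p<N}Y(\bar y^p)$ has
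measure at least $1-\epsilon$. Hence $\mu(c\cap e_q)<2\epsilon$, a
contradiction.
\qed

Since $\cont=\ka$, every real and every member of $\ww$ belongs to some
$M_\xi$. So $U=\bigcup_\xi\ff_\xi$ is an ultrafilter with the required
properties.
\qed

\begin{lemma}\label{laver}
Assume $\cont=\ka$ and let $\ww$ be a set of at most $\ka$ witnesses.
There is a complete algebra of size $\ka$ with a strictly positive
measure, good for every $w\in\ww$, which adds a witness
$((y_i:i<\ka),\ell,(D_n:n<\om))$ such that the $y_i$ list the ground
model reals and $\ell$ is a dominating real. Moreover, each $\ell$-slalom
in the extension is evaded by all but countably many ground model reals.
\end{lemma}
\proof
Let $U_n$ and $(C^a_n:a<\om)$ come from Lemma~\ref{ultra} with
$\delta=2^{-n}$. At a node $s\in\om^{<\om}$, ``most $a$'' will mean a set
of $a$ in $U_{|s|}$. A condition is a tree $T\sq\om^{<\om}$ with a stem,
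such that for each $s\in T$ extending the stem, $sa\in T$ for most $a$.
The order is inclusion. Conditions with the same stem are compatible, so
the completion $Q$ is ccc and has size $\ka$. The generic branch $\ell$
is dominating. Put $D_n=C_n^{\ell(n)}$, and let $(y_i:i<\ka)$ list the
ground model reals without repetition.

Let $u_s$ be the filter of all $b\in Q$ lying above a condition with stem
$s$. Then $b\in u_s$ iff $b\in u_{sa}$ for most $a$. Each $u_s$ is an
ultrafilter. Otherwise, for some $b$, we could build a condition with
stem $s$ such that neither $b$ nor $\neg b$ is in $u_v$ for any of its
nodes $v\supseteq s$, and no extension of this condition would decide
$b$. Note also that $T\leq b$ whenever $b\in u_v$ for all sufficiently
long $v\in T$.

Give the countably many $u_s$ positive weights with sum $1$. This defines
a strictly positive measure on $Q$. If $\tau$ is a name for a real or for
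an $f$-slalom with $f$ in the ground model, write $\tau^s$ for its value
according to $u_s$.

To check (G1), fix $w\in\ww$ and a name $S$. Each $S^s$ is the
$U_{|s|}$-limit of $(S^{sa}:a<\om)$. For almost all $i$, the real $x_i$
evades every $S^s$, and Lemma~\ref{ultra}(a) holds for all of these
countably many sequences. Fix such an $i$ and a node $s$, and take $j$
with $\miss(x_i,S^s,j,\om)$. We can then build a condition with stem $s$
all of whose nodes $v\supseteq s$ satisfy $\miss(x_i,S^v,j,\om)$. It
forces $\miss(x_i,S,j,\om)$. So each $u_s$ contains
$\bv{\miss(x_i,S,j,\om)}$ for all large $j$, and (G1) follows.

To check (G2), let $t$ be a name for a real. If a condition with stem $s$
forces $x_i+t\notin C_k$ for all $k\geq j$, then $x_i+t^s\notin C_k$ for
all $k\geq j$. By (W2), this happens for only a small set of $i$.

Next let $S$ be a name for an $\ell$-slalom of degree $d$. For $n<|v|$,
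let $S^v(n)\sq 2^{v(n)}$ be the value of $S(n)$ according to $u_v$. The
set
$$F_s=\{y\in 2^\om:y\res a\in S^{sa}(|s|)\mbox{ for most }a\}$$
has at most $(|s|+2)^d$ elements. Suppose $y$ is outside the countable
set $\bigcup_sF_s$. Given $s$, consider the nodes $v\supseteq s$ such
that
$$y\res v(n)\notin S^v(n)\quad\mbox{whenever }|s|\leq n<|v|.$$
If $v$ has this property, then so does $va$ for most $a$. So there is a
condition with stem $s$ all of whose nodes above $s$ have it, and this
condition forces $\miss(y,S,|s|,\om)$. As $s$ was arbitrary, $y$ is forced
to evade $S$. This proves the last sentence of the lemma, and with it
(W1) for the new triple.

Finally let $t$ be a name for a real. By Lemma~\ref{ultra}(b), almost all
$y$ have the property that, for every $s$, $y+t^{sa}\in C^a_{|s|}$ for
most $a$. For such $y$ and $a$ we have $\bv{y+t\in D_{|s|}}\in u_{sa}$.
So every condition with stem $s$ has an extension forcing
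$y+t\in D_{|s|}$. This gives (W2).
\qed

Now we carry out the iteration. We construct increasing complete algebras
$B_\alpha$ of size $\ka$ for $\alpha<\ka^+$, commuting conditional
measures $m_{\alpha\beta}$ from $B_\beta$ to $B_\alpha$, and increasing
sets $\ww_\alpha$ of at most $\ka$ many $B_\alpha$-names for witnesses. We
maintain that $(B_\beta,m_{\alpha\beta})$ is good for every
$w\in\ww_\alpha$ whenever $\alpha<\beta$.

Let $B_0$ be the measure algebra adding $\ka$ random reals, and let
$\ww_0$ be empty. Each $B_\alpha$ will then carry a strictly positive
measure and force $\cont=\ka^{<\ka}=\ka$.

At a successor step let $B_{\alpha+1}=B_\alpha*\dot Q$, where $\dot Q$
names a complete algebra of size at most $\ka$ with a strictly positive
measure which is good for all of $\ww_\alpha$. The name for this measure
gives $m_{\alpha,\alpha+1}$, and Lemma~\ref{trans} preserves the
induction hypothesis. For even $\alpha$, take $\dot Q$ from
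Lemma~\ref{laver} and add the new witness to form $\ww_{\alpha+1}$. For
odd $\alpha$, a bookkeeping function gives us a small algebra with a
strictly positive measure and a small family of predense sets. We take
$\dot Q$ from Lemma~\ref{ext} for the trivial chain.

At a limit $\delta$ let $\ww_\delta=\bigcup_{\alpha<\delta}\ww_\alpha$.
If $\delta$ has a cofinal sequence $(\alpha_n:n<\om)$, apply
Lemma~\ref{ext} to the chain $(B_{\alpha_n})$ with
$A=\bigcup_nB_{\alpha_n}$, and let $B_\delta=A^*$. The remaining
$m_{\alpha\delta}$ are obtained by composition, and Lemma~\ref{trans}
applies again. If $\delta$ has uncountable cofinality, let
$B_\delta=\bigcup_{\alpha<\delta}B_\alpha$. The union of the measures is
strictly positive, so $B_\delta$ is ccc. Hence it is complete and every
name for a real appears at an earlier stage, so goodness is preserved.

The same remarks apply to $B=\bigcup_{\alpha<\ka^+}B_\alpha$. Let $G$ be
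$B$-generic and put $V_\alpha=V[G\cap B_\alpha]$. Since $|B|=\ka^+$ and
dominating reals are added cofinally often, $\bb=\cont=\ka^+$ in $V[G]$.

Every witness created along the way is still a witness in $V[G]$. Any
$X\sq 2^\om$ of size $\ka$ is contained in $V_\alpha$ for some even
$\alpha$. The witness added at that step shows that $X$ neither has
strong measure zero nor is strongly meager. So each of (3) and (4) in the
theorem implies (1).

A small algebra with a measure and a small family of predense sets is
coded by a bounded subset of $\ka$. So the bookkeeping can be arranged to
treat, up to isomorphism, every such object in $V[G]$. Now suppose that
in $V[G]$ we have any algebra with a strictly positive measure and fewer
than $\ka$ maximal antichains in it. These antichains generate a small
subalgebra, so there is an ultrafilter meeting all of them. This applies
to the random algebra and to the completion of any $\sigma$-centered
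poset. Hence $\covn\geq\ka$ and $\pp\geq\ka$.

Sets of size less than $\covn$ are strongly meager, sets of size less
than $\pp$ are $\gamma$-sets, and $\gamma$-sets have strong measure zero.
This gives the remaining implications, and also $\pp=\covn=\ka$. The
proof of Theorem~\ref{main} is complete.
\qed

\begin{cor}
It is consistent that the Borel conjecture fails and every strong measure
zero subset of the real line is a $\gamma$-set.
\end{cor}
\proof
Take $\ka=\om_2$ over a model of GCH. The binary expansions of the points
of a strong measure zero subset of $[0,1]$ form a strong measure zero
subset of $2^\om$ \cite[Lemma 8.1.12]{bj}. So a strong measure zero
subset of the line has size at most $\om_1$. Since $\pp=\om_2$, all sets
of reals of this size are $\gamma$-sets.
\qed

Remark. Calder\'on's question concerns relative pre-$\gamma$-sets. These
are the sets $X$ such that from any sequence of $\om$-covers of the line
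one can select one set from each cover, with every point of $X$ in all
but finitely many of the selected sets. Every $\gamma$-set has this
property, so the answer to the question is no. In the model of
Theorem~\ref{main}, every property lying between the $\gamma$-property
and strong measure zero defines the same class. This includes the
Rothberger property, ${\sf S}_1(\Omega,\Omega)$ and meager-additivity.
Also $\covm=\ka<\bb$ holds there.

\bigskip
Following \cite{gm}, call $X$ a strong $\gamma$-set iff there is an
increasing sequence $(k_n:n<\om)$ with the following property. Whenever
$\uu_n$ is a family of open sets such that every subset of $X$ of size at
most $k_n$ lies in a member of $\uu_n$, there are $U_n\in\uu_n$ such that
each point of $X$ is in all but finitely many $U_n$. Miller \cite{miller}
proved that the Cohen model has an uncountable $\gamma$-set but no
uncountable strong one. Our models show that this can happen even when
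the rest of the hierarchy collapses.

\begin{theorem}
There is no uncountable strong $\gamma$-set in the model of
Theorem~\ref{main}.
\end{theorem}
\proof
Suppose $X\sq2^\om$ is one, with sequence $(k_n)$. Choose an even
$\alpha$ such that $X\cap V_\alpha$ is uncountable, and let $\ell$ be the
dominating real added at that step. Let $\uu_n$ consist of the unions of
at most $k_n$ sets $[s]$ with $|s|=\max\{\ell(k):k<k_{n+1}\}$. Select
$U_n\in\uu_n$ as in the definition. For $k_n\leq k<k_{n+1}$ put
$$S(k)=\{x\res\ell(k):x\in U_n\},$$
and let $S(k)$ be empty for $k<k_0$. This is an $\ell$-slalom of degree
$1$, and each $x\in X$ satisfies $x\res\ell(k)\in S(k)$ for all large
$k$.

Take a $B_\beta$-name for $S$, where $\beta>\alpha+1$, and let
$m=m_{\alpha+1,\beta}$. For $x\in X\cap V_\alpha$ there is $j$ such that
$$b=\bv{\forall k\geq j\ \ x\res\ell(k)\in S(k)}$$
is in $G$. By strict positivity $b$ is disjoint from $\bv{m(b)=0}$, so
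the value $\epsilon$ of $m(b)$ in $V_{\alpha+1}$ is positive. Then
$x\res\ell(k)\in S^m(k)$ whenever $k\geq j$ and $(k+2)^{-2}<\epsilon$.
Thus uncountably many reals of $V_\alpha$ fail to evade the
$\ell$-slalom $S^m\in V_{\alpha+1}$. This contradicts Lemma~\ref{laver}.
\qed

The same argument shows that ${\rm add}({\mathcal N})=\om_1$ in our
models. So the method does not settle the following.

\begin{question}
Is it consistent with ${\rm add}({\mathcal N})>\om_1$, or with full
${\rm MA}_{\om_1}$, that every strong measure zero set has size at most
$\om_1$?
\end{question}

\end{document}
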